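\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\St}{\mathrm{Stab}^{\dagger}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
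\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A birational Torelli theorem]{A BIRATIONAL TORELLI THEOREM FOR MODULI SPACES OF STABLE OBJECTS ON ENRIQUES SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moduli spaces of stable objects of even rank on a generic Enriques surface are Calabi--Yau manifolds when the Mukai vector stays primitive on the K3 cover. We prove that in dimension at least eleven every birational map between two of them is induced by a derived equivalence or anti-equivalence. In particular, the birational type determines the surface. For a very general Enriques surface we obtain the complete birational classification. The argument locates the big part of the boundary of the movable cone and recovers the equivalence from a contracted divisor.
\end{abstract}
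\maketitle

\section{Introduction}
Sacc\`a \cite{Sac} showed that relative Jacobians on Enriques surfaces give Calabi--Yau manifolds of every odd dimension. By work of Beckmann \cite{Bec} and of Nuer and Yoshioka \cite{NY}, the birational type of a moduli space of stable objects on an Enriques surface does not depend on the generic stability condition. Fourier--Mukai transforms therefore produce many birational maps between such spaces, and relate those of even rank to Sacc\`a's manifolds.

This paper proves the converse: there are no other birational maps. For K3 surfaces, questions of this kind are approached through the Hodge structure on $H^2$ and the Beauville--Bogomolov form. Neither is available here. The moduli spaces have $h^{2,0}=0$, and it is not clear a priori that a birational map respects the Mukai pairing on divisor classes.

Let $\pi\colon\Yt\to Y$ be the K3 cover of an Enriques surface. Call a Mukai vector $v$ on $Y$ \emph{even} if it has even rank and $\pi^*v$ is primitive. We write $M_\sigma(v,L)$ for the moduli space of $\sigma$-stable objects with Mukai vector $v$ and determinant $L$. It has dimension $v^2+1$.

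\begin{thm}[see Section \ref{subsec:torelli}]\label{thm:main}
Let $Y$ and $Y'$ be generic Enriques surfaces, $v$ and $v'$ even Mukai vectors on them with $v^2\geq 10$, and $\sigma\in\St(Y)$, $\sigma'\in\St(Y')$ generic. For every birational map
\[
\varphi\colon M_\sigma(v,L)\dashrightarrow M_{\sigma'}(v',L')
\]
there is an equivalence or anti-equivalence $\Theta\colon\Db(Y)\to\Db(Y')$ with $\varphi([E])=[\Theta(E)]$ for general $E$. In particular, $Y\cong Y'$.
\end{thm}

Thus all birational automorphisms of these Calabi--Yau manifolds come from the derived category of the surface. The theorem also leads to a complete birational invariant. Put
\[
\delta(v,L)=L+\tfrac{\rk v}{2}K_Y\in\Pic(Y)/2\Pic(Y).
\]

\begin{cor}[see Section \ref{subsec:class}]\label{cor:main}
Let $Y$ be a very general Enriques surface and $v,v'$ even Mukai vectors with $v^2=v'^2\geq 10$. For generic $\sigma,\sigma'$ the spaces $M_\sigma(v,L)$ and $M_{\sigma'}(v',L')$ are birational if and only if $\delta(v,L)=\delta(v',L')$. In odd dimension $d\geq 11$ there are exactly $1054$ birational types if $d\equiv1\bmod 4$, and $992$ if $d\equiv3\bmod4$.
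\end{cor}

For instance, the two components of $M_\sigma(v)$ are not birational to each other, whereas in odd rank they are isomorphic.

The main step is to find the divisorial contractions of \emph{all} minimal models of the moduli space. Wall-crossing alone does not do this, because it only produces divisor classes of positive square. The movable cone is larger: every exceptional class $w$ bounding the region reached by wall-crossing has $w^2=-1$ and gives a pencil. We show that the additional part of the cone carries no new divisorial contraction (Proposition \ref{prop:mov}). Consequently, a birational map has to match divisors of Li--Gieseker--Uhlenbeck type. Such a divisor is swept out by projectivized rank two bundles on the surface, and these determine $\Theta$.

\subsection*{Relation to other work}
We build on the wall-crossing results of Bayer and Macr\`i \cite{BM1,BM2}, of Beckmann \cite{Bec}, and of Nuer and Yoshioka \cite{NY}. The divisorial contractions in Section \ref{subsec:div} and the small contractions in Section \ref{subsec:exc} belong to the classification of walls in \cite[Thm.\ 5.8]{NY}; we derive the details that we need. Beckmann \cite[Sec.\ 4.3]{Bec} asked whether big movable classes have positive square. Lemma \ref{lem:pencil} shows that they need not, which is the difficulty to be overcome here. The closest Torelli-type results known to us are those of Hayashi \cite{Hay} on biregular maps of Hilbert schemes of Enriques surfaces and their covers, where the Hilbert--Chow divisor has a role similar to that of our contracted divisors. The decomposition in Proposition \ref{prop:mov} is modelled on the Zariski decomposition. We do not treat non-generic surfaces or dimensions below eleven.

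\subsection*{Notations and conventions}
The ground field is $\mathbb{C}$. An Enriques surface $Y$ is \emph{generic} if $\Yt$ has Picard rank $10$, and we assume this throughout. The covering involution is $\iota$. An anti-equivalence is the composition of an equivalence with the derived dual. We write $N^1$ for the real N\'eron--Severi space and $\Mov$ for the closed movable cone. We fix an even Mukai vector $v$ with $v^2\geq10$ and put $d=v^2+1$.

\section{A Right-Angled Chamber}\label{sec:lattice}
The Mukai lattice
\[
\Lambda=\{(r,c,s/2)\mid c\in\Num(Y),\ r,s\in\Z,\ r\equiv s\bmod2\}
\]
is odd and unimodular of signature $(2,10)$. The point class $p=(0,0,1)$ is characteristic. Via $\pi^*$ we identify the algebraic Mukai lattice of $\Yt$ with
\[
\Lt=\Lambda+\Z\tfrac p2\subset\Lambda_\Q .
\]
We always use the pairing $\la\ ,\ \ra$ of $Y$; the Mukai pairing of $\Yt$ is twice this one. Thus $\la\Lt,\Lt\ra\subset\frac12\Z$ and $\la v,\Lt\ra\subset\Z$, and $v^2$ is even. The elements of $\Lt\setminus\Lambda$ are the halves of the characteristic vectors of $\Lambda$, and their squares are even integers.

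The space $V=v^\perp\subset\Lambda_\R$ has signature $(1,10)$. Let $\Pos\subset V$ be one of the two components of $\{x^2>0\}$.

\begin{definition}
An \emph{exceptional root} is a vector $w\in\Lambda\cap V$ with $w^2=-1$. A \emph{divisorial root} is a vector $\pm e_u$, where
\[
e_u=v-v^2u,\qquad u\in\Lt,\quad u^2=0,\quad\la u,v\ra=1 .
\]
It is of \emph{Enriques type} if $u\notin\Lambda$.
\end{definition}

We have $e_u\in V$ and $e_u^2=-v^2$. The reflections $x\mapsto x+2\la x,w\ra w$ and $x\mapsto x-2\la x,u\ra e_u$ in the roots preserve $V_\Z=V\cap\Lt$. The hyperplanes orthogonal to roots, called \emph{mirrors}, are locally finite in $\Pos$. Let $\Delta^\circ$ be a component of their complement, $\Delta$ its closure in $\Pos$, and $\overline\Delta$ its closure in $V$. A root is \emph{simple} if it is positive on $\Delta^\circ$ and defines a facet of $\Delta$. A \emph{cusp} is a non-zero isotropic vector of $V_\Z\cap\overline\Delta$.

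\begin{lem}\label{lem:angles}
Let $\alpha,\beta$ be non-proportional roots.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If their mirrors meet in $\Pos$, then $\la\alpha,\beta\ra=0$. A mirror of Enriques type meets no other mirror in $\Pos$.
\item If they are orthogonal to a common non-zero isotropic vector and $\la\alpha,\beta\ra\neq0$, then both are exceptional or both are divisorial.
\item If they are simple, then $\la\alpha,\beta\ra\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\gamma=\la\alpha,\beta\ra^2/\alpha^2\beta^2$. The mirrors meet in $\Pos$ exactly if $\gamma<1$, and in (ii) we have $\gamma\leq1$. For the pairs $(w,w')$, $(w,e_u)$ and $(e_u,e_{u'})$ the value of $\gamma$ is
\[
\la w,w'\ra^2,\qquad v^2\la u,w\ra^2,\qquad (v^2\la u,u'\ra-1)^2,
\]
respectively. The first is an integer. The second is $0$ or greater than $1$, and it is non-zero if $u\notin\Lambda$, because then $\la 2u,w\ra$ is odd. The third is at least $1$. This gives (i) and (ii). If $\la\alpha,\beta\ra<0$, the mirrors are disjoint and one of the half-spaces $\{\alpha\geq0\}$, $\{\beta\geq0\}$ of $\Pos$ contains the other. So they cannot both define facets.
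\end{proof}

If $f$ is isotropic, $x\in\Pos$, and $\alpha$ is a root orthogonal to $x$, then the signature of $V$ gives
\begin{equation}\label{eq:cs}
\la\alpha,f\ra^2\leq|\alpha^2|\,\la x,f\ra^2/x^2 .
\end{equation}

\begin{lem}\label{lem:cusp}
Let $f$ be a cusp. The simple roots orthogonal to $f$ come in pairs $\alpha,\alpha'$, both exceptional or both divisorial, with $\alpha+\alpha'\in\R_{>0}f$. If $t\in f^\perp$ is orthogonal to all of them and $x\in\Delta$, then $x+t+\mu f\in\Delta$ for $\mu\gg0$.
\end{lem}
\begin{proof}
By \eqref{eq:cs}, for small $\kappa>0$ the convex set $\{x\in\Pos\mid\la x,f\ra^2<\kappa x^2\}$ meets only mirrors containing $f$. It also meets $\Delta^\circ$. Inside this set, $\Delta$ is therefore a chamber for the mirrors containing $f$. By Lemma \ref{lem:angles}, the images of their roots in $f^\perp/\R f$ are pairwise orthogonal or proportional, and proportional ones are of the same kind. Each family of parallel mirrors is infinite in both directions, since we may replace $w$ by $w+kf$ and $u$ by $u+kf$ for $k\in\Z$. So each family bounds the chamber by two adjacent members. Both assertions follow.
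\end{proof}

\begin{lem}\label{lem:reduction}
There is a constant $C$ such that for every $x\in\Delta$ some cusp $f$ satisfies $\la f,x\ra\leq C\sqrt{x^2}$.
\end{lem}
\begin{proof}
The lattice $V_\Z$ is isotropic. By reduction theory \cite{Bor}, the hyperbolic space of $\Pos$ is covered by the translates of finitely many horoballs with rational centres. Hence, for suitable $C$, the finite set of non-zero isotropic $f\in V_\Z\cap\overline{\Pos}$ satisfying the inequality is non-empty. Fix $A\in\Delta^\circ$ and take $f$ in this set with $\la f,A\ra$ minimal. If $f$ were negative on a simple root, the reflection in that root would lower $\la f,A\ra$ without raising $\la f,x\ra$. Thus $f\in\overline\Delta$.
\end{proof}

\begin{lem}\label{lem:infinite}
The chamber $\Delta$ can be chosen to have infinitely many simple roots of Enriques type.
\end{lem}
\begin{proof}
The group $\mathrm O(\Lambda)$ preserves $\Lt$ and acts transitively on primitive non-characteristic vectors of a given square \cite{Wal}. So for this lattice statement we may take $v=(2,c,0)$ with $c$ primitive. Then $u=-p/2$ gives a root of Enriques type. Choose $\Delta$ adjacent to its mirror. By Lemma \ref{lem:angles}, all of $e_u^\perp\cap\Pos$ is a facet.

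There are infinitely many primitive isotropic $D\in\Num(Y)$ with $D\cdot c$ even. For each of them, $f=(0,D,D\cdot c/2)$ lies in $\Lambda$, is primitive in $\Lt$, and is orthogonal to $v$ and $u$. Up to sign it is a cusp. The partner of $\pm e_u$ in Lemma \ref{lem:cusp} is $\mp e_{u'}$ for some $u'$ with $\gamma=1$. This forces $\la u,u'\ra=0$, so $u'=u+kf$ with $0\neq k\in\Z$. Hence $u'\notin\Lambda$, and non-proportional $f$ give different roots.
\end{proof}

\section{Review: Wall-Crossing and Divisor Classes}\label{sec:review}
\subsection{Moduli spaces}
By \cite{MMS}, $\St(Y)=\St(\Yt)$, the involution $\iota^*$ acts trivially on this space, and $E$ is semistable if and only if $\pi^*E$ is. The central charge makes $\St(Y)$ a covering space of the set of $\Omega\in\Lambda_{\mathbb C}$ whose real and imaginary parts span a suitably oriented positive plane, orthogonal to no class of square $-1$ \cite{Bri2}. A stable object $F$ of class $b$ satisfies
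\begin{equation}\label{eq:ext}
\ext^1(F,F)=b^2+1,\quad\text{unless $F\cong F\otimes\omega_Y$, in which case $b\in2\Lt$ and $\ext^1(F,F)=b^2+2$.}
\end{equation}

\begin{thm}[\cite{Nue,Yos,Sac,Bec,NY}]\label{thm:moduli}
Let $b\in\Lambda$ be primitive in $\Lt$ and $\sigma$ generic. If $b^2\geq-1$, then $M_\sigma(b)\neq\emptyset$. If $b^2>0$ is even, then for both determinants $M_\sigma(b,L)$ is a non-empty smooth irreducible projective variety of dimension $b^2+1$, with trivial canonical bundle and $h^{k,0}=0$ for $0<k\leq b^2$.
\end{thm}

We normalize stability conditions by $Z(v)=iv^2$ and take objects of class $v$ to have phase $\frac12$. Then $Z=\la x+iy,-\ra$ with $x=x(\sigma)\in V$ and $y\in v+V$. We choose $\Pos$ to contain the vectors $x(\sigma)$.

Since $\Lambda$ is unimodular, there is a universal family $\mathcal E$. The map
\[
\theta_\sigma\colon V\to N^1(M_\sigma(v,L)),\qquad a\mapsto-c_1(\det\RHom(a,\mathcal E)),
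\]
is an isomorphism \cite[Cor.\ 1.4]{NY}. Up to a positive factor it is the pullback of the corresponding map for the moduli space $X_\sigma$ on $\Yt$ \cite[Lem.\ 4.10]{Bec}. The pairing identifies curve classes with elements of $V$ as well. A line of extensions of $B$ by $A$ has degree $\la a,v(A)\ra$ on $\theta_\sigma(a)$.

\begin{thm}[\cite{BM1,Nue,BLMNPS}, {\cite[Prop.\ 4.12]{Bec}}]\label{thm:positivity}
Let $\sigma$ be generic and $\sigma_0$ in the closure of its chamber. Then $\theta_\sigma(x(\sigma))$ is ample and $\theta_\sigma(x(\sigma_0))$ is nef. If $x(\sigma_0)$ is rational, the latter class is semiample, and the fibres of its contraction are the connected components of the $S$-equivalence classes for $\sigma_0$. The class is big if $\sigma_0$ is a general point of a wall.
\end{thm}

The last statement is where Beckmann's constant cycle Lagrangians enter our proof.

\begin{thm}[{\cite[Thm.\ 4.5, Lem.\ 4.11]{Bec}}, {\cite[Thm.\ 1.1]{NY}}]\label{thm:wall}
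For generic $\sigma,\tau$, wall-crossing gives an $\iota$-equivariant birational map $X_\sigma\dashrightarrow X_\tau$ and a birational map $M_\sigma(v)\dashrightarrow M_\tau(v)$. The latter is induced on a dense open set by an autoequivalence or anti-autoequivalence. It identifies $\theta_\sigma$ with $\theta_\tau$ if none of the walls crossed induces a divisorial contraction on the K3 side.
\end{thm}

\subsection{Models attached to a chamber}
By \cite[Thm.\ 5.7]{BM2}, a wall which is divisorial on the K3 side is mapped by $\sigma\mapsto x(\sigma)$ into a mirror. Fix any chamber $\Delta$, and lift the convex set $\{x+iv\mid x\in\Delta^\circ\}$ to stability conditions $\sigma_x$. Let $\mathcal U$ be the connected component of $\{\sigma\mid x(\sigma)\in\Delta^\circ\}$ containing them. For generic $\sigma\in\mathcal U$ the movable cone of $X_\sigma$ is $\overline\Delta$ \cite[Thm.\ 12.3]{BM2}.

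Let $M$ be a component of $M_\sigma(v)$ for a generic $\sigma\in\mathcal U$. We call the corresponding components for the other generic points of $\mathcal U$ the \emph{models} of $M$. Birational Calabi--Yau manifolds are isomorphic in codimension one, so Theorem \ref{thm:wall} identifies $N^1$ of every model with $V$. A general $x\in\Delta^\circ$ is ample on the model for $\sigma_x$. Hence
\[
\overline\Delta\subset\Mov(M),
\]
and all classes in $\Delta^\circ$ are big.

We call a rational point $P$ in the relative interior of a face of $\Delta$ \emph{general} if every $b\in\Lt$ with
\[
b^2\geq-2,\qquad 0\leq\la b,v\ra\leq v^2,\qquad\la b,P\ra=0
\]
is orthogonal to the whole face. This excludes a locally finite set of hyperplanes of the face.

\section{Movable Divisors}
\subsection{Divisorial roots}\label{subsec:div}
Let $e=\pm e_u$ be a simple root and $P$ a general point of its facet. The family $\sigma_x$ extends to $x=P$. All $x\in\Delta^\circ$ near $P$ are ample on one and the same model, which we denote by $M_P$.

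\begin{prop}\label{prop:div}
There is a prime divisor $D_e\subset M_P$ with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item It is birational to a $\P^1$-fibration over $N\times Q$. Here $N$ is a Calabi--Yau moduli space of dimension $d-4$, and $Q$ is an Enriques surface if $e$ is of Enriques type and a rational surface otherwise.
\item The fibres have class in $\R_{>0}e$ and meet $D_e$ negatively. In particular, $\la e,-\ra\geq0$ on $\Mov(M)$.
\item If $e$ is of Enriques type, there is an equivalence or anti-equivalence $\Psi\colon\Db(Y)\to\Db(Q)$ such that $W_F=\Psi(F)$ is a rank two vector bundle for general $F\in N$. The part of $D_e$ over $\{F\}\times Q$ is the image of the injective morphism
\[
i_F\colon\P(W_F)\to M_P,\qquad (W_F\twoheadrightarrow\cO_q)\mapsto\Psi^{-1}\big(\ker(W_F\to\cO_q)\big).
\]
The map $i_F^*$ is injective on $N^1$.
\end{enumerate}
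\end{prop}
\begin{proof}
We work with $\sigma_P$-stability in phase $\frac12$. The lattice $\Z v+\Z u$ is saturated in $\Lt$. Indeed, if $av+ku\in\Lt$, pairing with $u$ gives $2a\in\Z$, pairing with $v$ then gives $k\in\Z$, and $a\in\Z$ by primitivity. As $P$ is general, all stable factors occurring below, on $Y$ or on $\Yt$, have classes $b=av+ku$ in this lattice. They satisfy $a\geq0$, since $a<0$ and $\la b,v\ra>0$ would give $b^2<-v^2$. If $a\geq1$, then $b^2\geq-2$ gives $\la b,v\ra\geq v^2/2-1>1$.

It follows that all semistable objects $U_s$ of class $u$ on $\Yt$ are stable. They form a K3 surface $S$ \cite{BM1}, on which $\iota$ induces an anti-symplectic involution $j$. Its fixed points are the objects which descend to $Y$. By Theorem \ref{thm:moduli}, there are none exactly if $u\notin\Lambda$. So $Q=S/j$ is as stated in (i). For $s\neq j(s)$ with image $q\in Q$, the object $G_q=\pi_*U_s$ is stable of class $2u$, and $G_q\otimes\omega_Y\cong G_q$.

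Let $N$ be the moduli space of class $v-2u$ for a nearby generic stability condition, with the determinant chosen so that $F\oplus G_q$ has the determinant of $M_P$. Its dimension is $v^2-3=d-4$. We claim that a general $F\in N$ is $\sigma_P$-stable. A strictly semistable $F$ has one factor of class $v-ku$ with $k\geq3$, and the classes of its other factors are multiples of $u$ adding up to $(k-2)u$. By \eqref{eq:ext}, such $S$-equivalence classes depend on at most
\[
(v^2-2k+1)+(k-2)<\dim N
\]
parameters. The contraction of $N$ in Theorem \ref{thm:positivity} is birational, so the claim follows.

For $\sigma_P$-stable $F$, the complexes $\RHom(F,G_q)$ and $\RHom(G_q,F)$ are concentrated in degree one, and have dimension $\la v-2u,2u\ra=2$. Consider the non-split extensions whose subobject is the one of $F,G_q$ with smaller phase on the side of $\Delta^\circ$. They are stable on that side \cite[Lem.\ 9.3]{BM2}. Each determines $F$, $q$, and its extension class up to a scalar. They therefore sweep out a subvariety $D_e$ of dimension $(d-4)+2+1=d-1$, and (i) holds.

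The fibres have degree $\pm2\la x,u\ra$ on $x\in V$, so their class lies in $\R_{>0}e$. The big class $P$ contracts $D_e$. By the negativity lemma, some contracted curve meets $D_e$ negatively. All classes in $e^\perp$ near $P$ are nef, so this curve has class in $\R_{>0}e$ too. This proves (ii).

Now let $u\notin\Lambda$. Then $2u$ is primitive in the unimodular lattice $\Lambda$, so the $G_q$ form a family over $Q$. They are simple, invariant under $\otimes\,\omega_Y$, and $\RHom(G_q,G_{q'})=0$ for $q\neq q'$. By \cite{Bri1}, there is an equivalence $\Psi_0\colon\Db(Y)\to\Db(Q)$ with $\Psi_0(G_q)=\cO_q[-1]$. The computation of $\RHom(F,G_q)$ shows that $\Psi_0(F)$ is a rank two bundle. Put $\Psi=\Psi_0$ if $G_q$ is the subobject, and $\Psi=\Psi_0(-)^\vee$ otherwise. In both cases $\Psi$ turns our extensions into the kernels of surjections $W_F\to\cO_q$.

Finally, suppose $i_F^*x=0$. The degree on the fibres gives $\la x,u\ra=0$, so $\Psi(x)=(0,D,t)$. The formula for $\theta$ shows that $i_F^*x$ is the pullback of $\pm D$. Hence $D=0$, and $x\in\R u\cap V=0$.
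\end{proof}

By (ii), $D_e$ is the only prime divisor which is covered, on some minimal model, by curves with class in $\R_{>0}e$. In particular, it does not depend on $P$.

\subsection{Exceptional roots}\label{subsec:exc}
Let $w_i$, $i\in I$, be simple exceptional roots whose mirrors have a common point in $\Delta$. By Lemma \ref{lem:angles}, they are pairwise orthogonal and cut out a face of codimension $|I|\leq10$. Let $P$ be a general point of this face and put $y=v-\varepsilon\sum w_i$ with $0<\varepsilon\ll1$. The only classes of square $-1$ orthogonal to both $P$ and $v$ are the $\pm w_i$. So we can start from $\sigma_x$ with $x$ near $P$, move $v$ to $y$, and then move $x$ to $P$. This yields $\sigma_0\in\overline{\mathcal U}$ with central charge $\la P+iy,-\ra$. In this subsection $M$ denotes a model adjacent to $\sigma_0$.

\begin{lem}\label{lem:factors}
There are $\sigma_0$-stable objects $T_i$ of class $w_i$ with the following properties, where $T_i'=T_i\otimes\omega_Y$.
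\begin{enumerate}[label={\upshape(\roman*)}]
\item All groups $\Ext^1$ among the $T_i,T_i'$ vanish.
\item Every $E\in M$ has exactly one Jordan--H\"older factor other than these. Its class is $v-\sum m_iw_i$, where $m_i=m_i(E)$ is the total multiplicity of $T_i$ and $T_i'$.
\item There are sections $s_i,s_i'$ of line bundles of class $w_i$ which vanish exactly where $\Hom(T_i,E)\neq0$, respectively $\Hom(T_i',E)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
The classes $b\in\Lt$ with $b^2\geq-2$, $\la b,P\ra=0$ and $0<\la b,y\ra\leq v^2$ lie in a finite set independent of $\varepsilon$. For small $\varepsilon$ they thus satisfy $0\leq\la b,v\ra\leq v^2$. As $P$ is general, $b=av+\sum c_iw_i$ with $a\geq0$. A stable object on $\Yt$ with $a=0$ is spherical, so its class is one of the $w_i$.

Consequently a $\sigma_0$-semistable object $S_i$ of class $w_i$ on $\Yt$, which exists by \cite{BM1}, is stable. It is unique, hence $\iota$-invariant, and we write $S_i=\pi^*T_i$. We have $\Ext^1(S_i,S_k)=0$ for all $i,k$, which gives (i).

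If $F$ is a stable factor on $Y$ with $a=0$, then $\pi^*F$ is a direct sum of objects $S_i$. Since $F$ is a summand of $\pi_*\pi^*F$, it is one of the $T_i,T_i'$. For $b\in\Lambda$ the numbers $c_i=-\la b,w_i\ra$ are integers, and so is $a$. This gives (ii).

On the side of $\mathcal U$, the phase of $T_i$ and $T_i'$ is less than $\frac12$. Hence $\Hom(E,T_i)=\Hom(E,T_i')=0$. By Serre duality, $\RHom(T_i,E)$ and $\RHom(T_i',E)$ lie in degrees $0$ and $1$. They have Euler characteristic zero, and their determinants give the sections in (iii).
\end{proof}

Since $H^1(\cO_M)=0$, suitable powers $s_i^n$ and $(s_i')^n$ are sections of the same line bundle.

\begin{lem}\label{lem:pencil}
Every simple exceptional root $w$ lies in $\Mov(M)$.
\end{lem}
\begin{proof}
Apply the above to $w$ alone. An object $E\in M$ has neither $T$ nor $T'$ as a quotient. By Lemma \ref{lem:factors}, it is therefore an extension
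\[
0\to T^{\oplus a}\oplus T'^{\oplus b}\to E\to F\to0
\]
with $F$ stable of class $v-mw$, $m=a+b$. It is determined by $F$ and by subspaces of dimensions $a$ and $b$ in the $m$-dimensional spaces $\Ext^1(F,T)$ and $\Ext^1(F,T')$. The class $v-mw$ is not in $2\Lt$: its square is odd for odd $m$, and $v\notin2\Lt$. By \eqref{eq:ext}, these objects form a locus of dimension at most
\[
(d-m^2)+2ab=d-a^2-b^2 .
\]
Thus $s$ and $s'$ are non-zero, and their common zero locus has codimension at least two.
\end{proof}

\begin{prop}\label{prop:notbig}
No class $\sum_{i\in I}a_iw_i$ is big.
\end{prop}
\begin{proof}
For small $t>0$ we have $P-t\sum w_i\in\Delta^\circ$. So $P$ is big by Lemma \ref{lem:pencil}, and it defines a birational contraction $M\to\overline M$. The multiplicities $m_i$ are constructible functions on $\overline M$. For $\emptyset\neq J\subset I$, let $Z_J\subset\overline M$ be the set where $m_i\geq2$ holds exactly for $i\in J$. Lemma \ref{lem:factors} and \eqref{eq:ext} give
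\[
\dim Z_J\leq d+1-4|J| .
\]

Consider $\psi_i=[s_i^n:(s_i')^n]$. Over a point of $\overline M$ with $m_i\leq1$, one of $T_i,T_i'$ is not a factor. Hence one of $s_i,s_i'$ has no zero on the fibre, and $\psi_i$ is regular along the fibre and constant on it. Thus $\psi_i$ is a rational map $\overline M\dashrightarrow\P^1$, regular wherever $m_i\leq1$.

For $K\subset I$, let $\rho(K)$ be the dimension of the image of $\psi_K=(\psi_i)_{i\in K}$. Let $\Phi\subset\overline M$ be the closure of a component of a general fibre of $\psi_I$. Then $\dim\Phi=d-\rho(I)\geq d-10\geq1$. The map $\psi_{I\setminus J}$ is regular along $Z_J$, and it sends $\Phi\cap Z_J$ to a general point of the image of $\overline M$. Since $\rho(I)\leq\rho(I\setminus J)+|J|$, the set $\Phi\cap Z_J$ is empty or has dimension at most
\[
\dim Z_J-\rho(I\setminus J)\leq d+1-3|J|-\rho(I)\leq\dim\Phi-2 .
\]
So through a general point of $\Phi$ there is a complete curve in $\Phi$ which avoids all $Z_J$. On its strict transform in $M$, the sections $s_i^n,(s_i')^n$ have no common zero and constant ratio. Every $w_i$ therefore has degree zero on a curve through a general point of $M$, which proves the assertion.
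\end{proof}

\subsection{Cusps}
\begin{lem}\label{lem:cuspcurve}
Let $f$ be a cusp. Then $\la f,-\ra\geq0$ on $\Mov(M)$. If no divisorial root is orthogonal to $f$, then $\la f,-\ra>0$ on big classes.
\end{lem}
\begin{proof}
If a divisorial root is orthogonal to $f$, then by Lemma \ref{lem:cusp} and its proof $f$ is a positive combination of two simple divisorial roots. The claim then follows from Proposition \ref{prop:div}(ii).

Assume that there is no such root, and take $f$ primitive. We use the construction of Lagrangian fibrations in \cite[Sec.\ 11]{BM2}. It provides a twisted K3 surface $(S,\alpha)$ and an equivalence $\Db(\Yt)\cong\Db(S,\alpha)$, respecting the distinguished components, which sends $f$ to $\pm(0,0,1)$ and $v$ to $(0,C,s)$ with $C$ nef. Under wall-crossing, $f$ becomes the pullback of the hyperplane class by the support map $M_H(0,C,s)\to|C|\cong\P^d$. A general ample class on $M_H(0,C,s)$ corresponds to some $x\in\Delta^\circ$, and then $M_H(0,C,s)\cong X_{\sigma_x}$. This isomorphism is $\iota$-equivariant by Theorem \ref{thm:wall}.

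Since $\iota^*$ fixes all stability conditions and all classes, it permutes the skyscraper sheaves of $S$. It thus induces an anti-symplectic involution $j$ of $S$, and the support map is equivariant. We claim that $j$ acts non-trivially on $|C|$. Otherwise the map defined by $|C|$ is not birational. As $C^2=2v^2>8$, there is then a smooth elliptic curve $B\subset S$ with $B\cdot C\in\{1,2\}$ \cite{SD}. The class $u\in\Lt$ of a twisted line bundle on $B$ satisfies $u^2=\la u,f\ra=0$ and $2\la u,v\ra=B\cdot C$. Hence $\la u,v\ra=1$ and $e_u\perp f$, a contradiction.

The model of $M$ for $\sigma_x$ therefore maps to a proper linear subspace of $\P^d$. So it is covered by curves of some class $c\neq0$ with $\la c,f\ra=0$. This class is non-negative on $\Mov(M)$. For a pair $w,w'$ as in Lemma \ref{lem:cusp}, Lemma \ref{lem:pencil} gives $\la c,w\ra=\la c,w'\ra=0$. For $t$ as in Lemma \ref{lem:cusp}, we get $\la c,x+\lambda t\ra\geq0$ for all $\lambda\in\R$, so $\la c,t\ra=0$. Thus $c$ is orthogonal to $f^\perp$, and $c\in\R_{>0}f$. Both claims follow, because the curves cover the model.
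\end{proof}

\subsection{The big part of the boundary}
\begin{prop}\label{prop:mov}
Let $x\in\Mov(M)$ be rational and big. Then
\[
x=P+\sum_{i\in I}a_iw_i,\qquad P\in\overline\Delta,\quad a_i>0,
\]
where the $w_i$ are simple exceptional roots, orthogonal to each other and to $P$. If $x$ lies on the boundary of $\Mov(M)$, then $\la x,e\ra=0$ for some simple divisorial root $e$.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the set of classes of the displayed form, with $I$ possibly empty, for which $P\in\Delta$ lies on no divisorial mirror. Near such a point $P$, the chamber $\Delta$ is cut out by pairwise orthogonal exceptional roots. It follows that $\mathcal C$ is open. By Lemma \ref{lem:pencil}, it lies in the interior of $\Mov(M)$. By Lemma \ref{lem:angles}(iii), the $w_i$ occurring for a class in $\mathcal C$ are exactly the simple roots on which that class is negative.

Take $A\in\Delta^\circ\subset\mathcal C$ and put $x_s=(1-s)A+sx$. These classes are big for $0\leq s\leq1$, and interior to $\Mov(M)$ for $s<1$. If they all lie in $\mathcal C$, we are done. Otherwise let $s_0\leq1$ be minimal with $x_{s_0}\notin\mathcal C$. For $s<s_0$, the set of simple roots negative on $x_s$ increases with $s$ and has at most ten elements. So it is a fixed set $\{w_i\}_{i\in I}$ for $s$ close to $s_0$, and
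\[
x_s=P_s+\sum_{i\in I} a_i(s)w_i ,
\]
where $P_s$ is the orthogonal projection away from the $w_i$. This persists at $s=s_0$, with $P:=P_{s_0}\in\overline\Delta$ and $a_i(s_0)>0$.

It suffices to find a simple divisorial root $e$ orthogonal to $x_{s_0}$. Indeed, $\la A,e\ra>0$ and $\la x,e\ra\geq0$ then force $s_0=1$. For this it suffices in turn to find one orthogonal to $P$, provided $P\neq0$: by Lemma \ref{lem:angles}(i) and (ii), such a root is also orthogonal to all $w_i$.

Since $x_{s_0}$ is big, Proposition \ref{prop:notbig} shows that $P\neq0$. If $P^2>0$, then $P$ lies on a divisorial facet, because $x_{s_0}\notin\mathcal C$.

Assume $P^2=0$. We claim that $P$ is proportional to a cusp. This is clear if $s_0=1$, since $P$ is then rational. If $s_0<1$, there is $\eta>0$ with $x_s-\eta A\in\Mov(M)$ for all $s$ near $s_0$. For such $s<s_0$, choose a cusp $f_s$ with $\la f_s,P_s\ra\leq C\sqrt{P_s^2}$ by Lemma \ref{lem:reduction}. By \eqref{eq:cs}, we have $|\la f_s,w_i\ra|\leq C$. Lemma \ref{lem:cuspcurve} now gives
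\[
\eta\la f_s,A\ra\leq\la f_s,x_s\ra\leq C\sqrt{P_s^2}+C\sum a_i(s).
\]
The right-hand side is bounded, so only finitely many cusps $f_s$ occur. As $P_s^2\to0$, one of them is orthogonal to $P$, hence proportional to it. This proves the claim.

The cusp proportional to $P$ is orthogonal to the big class $x_{s_0}$. By Lemma \ref{lem:cuspcurve}, it is orthogonal to a divisorial root, and then to a simple one as in Lemma \ref{lem:cusp}.
\end{proof}

\section{Birational Maps of Moduli Spaces}
\subsection{The Torelli theorem}\label{subsec:torelli}
Let $\varphi\colon M\dashrightarrow M'$ be as in Theorem \ref{thm:main}. Then $v'^2=v^2$, and we mark with a prime everything attached to $M'$. By Theorem \ref{thm:wall}, we may change the stability conditions on both sides. So we assume that $M$ and $M'$ are attached to chambers $\Delta$ and $\Delta'$, with $\Delta'$ as in Lemma \ref{lem:infinite}. The map $\varphi$ is an isomorphism in codimension one. Hence $\varphi^*\colon V'\to V$ preserves rational classes, big classes, and the movable cones.

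\begin{lem}\label{lem:agree}
Let $e'$ be a simple root of $\Delta'$ of Enriques type. There is an equivalence or anti-equivalence $\Theta\colon\Db(Y)\to\Db(Y')$ inducing a birational map $\varphi_\Theta\colon M\dashrightarrow M'$, such that $\varphi_\Theta\circ\varphi^{-1}$ acts trivially on $N^1(M')$ and restricts to the identity on $D_{e'}$.
\end{lem}
\begin{proof}
\emph{Step 1: the divisors correspond.} The facet $e'^\perp\cap\Pos'$ of $\Delta'$ is an open subset of a supporting hyperplane of $\Mov(M')$, and its general points $P'$ are big. Thus $\Mov(M)$ has the unique supporting hyperplane $\varphi^*(e'^\perp)$ at the big boundary point $\varphi^*P'$. By Proposition \ref{prop:mov}, this hyperplane is $e^\perp$ for a simple divisorial root $e$. So $\varphi$ identifies the rays of curve classes $\R_{>0}e$ and $\R_{>0}e'$. By Proposition \ref{prop:div}(ii), it maps $D_e$ birationally onto $D_{e'}$.

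The maximal rationally connected quotient of $D_{e'}$ is $N'\times Q'$, of dimension $d-2$. Hence $Q$ is not rational, and $e$ is of Enriques type.

\emph{Step 2: $\varphi$ becomes an isomorphism.} By Lemma \ref{lem:angles}, $e$ is strictly positive on every simple exceptional root. Since $\la\varphi^*P',e\ra=0$, no $w_i$ occurs in the decomposition of $\varphi^*P'$ from Proposition \ref{prop:mov}. So $\varphi^*$ maps the facet of $e'$ onto an open subset of the facet of $e$. Choose $P'$ such that both $P'$ and $P=\varphi^*P'$ are general. The classes near $P'$ on the side of $\Delta'$ are ample on $M'_{P'}$, and their pullbacks are ample on $M_P$. Therefore $\varphi\colon M_P\to M'_{P'}$ is an isomorphism.

\emph{Step 3: construction of $\Theta$.} The isomorphism $D_e\cong D_{e'}$ induces a birational map $N\times Q\dashrightarrow N'\times Q'$ of maximal rationally connected quotients. Up to a scalar, the only holomorphic $(d-4)$-form on $N\times Q$ is the volume form of $N$. The leaves of its kernel are the surfaces $\{F\}\times Q$. So a general such surface is mapped to a general surface $\{F'\}\times Q'$, and $\varphi$ maps the image of $i_F$ onto the image of $i_{F'}$.

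The maps $i_F$ and $i_{F'}$ are the normalizations of their images. Hence $\varphi$ lifts to an isomorphism $\P(W_F)\cong\P(W_{F'})$. As $Q$ and $Q'$ are not uniruled, it preserves the rulings. It is therefore given by an isomorphism $g\colon Q\to Q'$, a line bundle $\xi$ on $Q$, and an isomorphism $g_*(W_F\otimes\xi)\cong W_{F'}$. There are only countably many pairs $(g,\xi)$, so one pair occurs for a Zariski dense set of $F\in N$. For this pair put
\[
\Theta=\Psi'^{-1}\circ g_*\circ(-\otimes\xi)\circ\Psi .
\]
By Proposition \ref{prop:div}(iii), $[\Theta(E)]=\varphi([E])$ for all these $F$ and all $E$ in the image of $i_F$.

Stability is an open condition. So $\Theta$ defines an open immersion $\varphi_\Theta$ into $M'_{P'}$ from an open subset of $M_P$ containing these images. The birational map $\tau=\varphi_\Theta\circ\varphi^{-1}$ is regular near the images of the corresponding $i_{F'}$ and is the identity on them. They are dense in $D_{e'}$, so $\tau$ is the identity on $D_{e'}$. Moreover, $i_{F'}^*\tau^*=i_{F'}^*$ on $N^1(M')$. Since $i_{F'}^*$ is injective, $\tau^*=\mathrm{id}$.
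\end{proof}

\begin{lem}\label{lem:distinct}
Distinct simple roots $e_1,e_2$ of Enriques type give distinct divisors $D_{e_1},D_{e_2}$.
\end{lem}
\begin{proof}
Suppose the divisors agree, and let $M_1,M_2$ be models as in Proposition \ref{prop:div}. The two $\P^1$-fibrations agree birationally, as both are the maximal rationally connected fibration. The indeterminacy locus of $M_1\dashrightarrow M_2$ is the stable base locus of the transform of an ample divisor. On a Calabi--Yau manifold, the components of the stable base locus of a big divisor are uniruled \cite{Tak}. Here they have dimension at most $d-2$, so their intersections with $D_{e_1}$ cannot dominate its $(d-2)$-dimensional non-uniruled base.

Thus the map is regular near a general fibre $\P^1$. It preserves the volume forms up to a scalar, so it is a local isomorphism there. The fibre therefore has the same class on both models, and $e_1=e_2$.
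\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be the group of birational self-maps of $M'$ which act trivially on $N^1(M')$. Its elements preserve an ample class, so they are automorphisms. Since $h^0(T_{M'})=h^{d-1,0}(M')=0$, the group $\Gamma$ is finite. Hence only finitely many prime divisors are fixed pointwise by some non-trivial element of $\Gamma$.

By Lemmas \ref{lem:infinite} and \ref{lem:distinct}, we can choose $e'$ of Enriques type such that $D_{e'}$ is not among them. Lemma \ref{lem:agree} then gives $\varphi=\varphi_\Theta$. Finally, derived equivalent Enriques surfaces are isomorphic \cite{BrM1}.
\end{proof}

\subsection{Birational classification}\label{subsec:class}
\begin{proof}[Proof of Corollary \ref{cor:main}]
For very general $Y$, the only Hodge isometries of the transcendental lattice of $\Yt$ are $\pm1$. We first show that autoequivalences $\Theta$ of $\Db(Y)$ preserve $\delta$.

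The formula for $\delta$ defines a homomorphism on the classes of even rank in the topological $K$-group of $Y$. It vanishes on $\pi_*\Lt$, which is generated by the point class and the classes $\xi\oplus(\xi\otimes\omega_Y)$ for $\xi\in\Pic(Y)$. The map $\pi_*$ is surjective on $H_2$, because $H_2(\Z/2,\Z)=0$. It follows that every class of even rank has the form $\pi_*\zeta$ for a topological class $\zeta$ on $\Yt$. By \cite[Thm.\ 4.5]{BrM2}, $\Theta$ lifts to an autoequivalence $\widetilde\Theta$ of $\Db(\Yt)$ with $\Theta\circ\pi_*\cong\pi_*\circ\widetilde\Theta$. The lift acts by $\pm1$ on the transcendental lattice, so $\widetilde\Theta\zeta\mp\zeta\in\Lt$. Hence $\delta(\Theta\pi_*\zeta)=\delta(\pi_*\zeta)$. The derived dual also preserves $\delta$. By Theorem \ref{thm:main}, $\delta$ is a birational invariant.

For the converse, choose $\Delta$ with a simple root of Enriques type and consider the equivalence $\Psi_0\colon\Db(Y)\to\Db(Q)$ from the proof of Proposition \ref{prop:div}. Here $Q\cong Y$. It sends $v$ to a class of rank two. It sends $\sigma_P$ to a stability condition for which the skyscraper sheaves are stable, hence into the distinguished component. So by Theorem \ref{thm:wall} we may assume that $v$ and $v'$ have rank two. If the invariants agree, then after tensoring by a line bundle $L=L'$, and $v=v'$ because the squares agree. Wall-crossing preserves $\delta$, so it maps $M_\sigma(v,L)$ birationally to $M_{\sigma'}(v,L)$.

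It remains to count the values of $\delta$. The image $c$ of $\delta$ in $\Num(Y)/2\Num(Y)$ is non-zero and satisfies $c^2\equiv v^2\bmod4$. Every such class, with either of its two lifts to $\Pic(Y)/2\Pic(Y)$, occurs in rank two. The reduction of $U\oplus E_8(-1)$ modulo $2$ has $527$ non-zero classes with $c^2\equiv0\bmod 4$ and $496$ with $c^2\equiv2\bmod4$. This gives $1054$ and $992$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem{BM1} A.~Bayer, E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem{BM2} A.~Bayer, E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).
\bibitem{Bec} T.~Beckmann, \emph{Birational geometry of moduli spaces of stable objects on Enriques surfaces}, arXiv:1810.02165.
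\bibitem{Bor} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.
\bibitem{Bri1} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999).
\bibitem{Bri2} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem{BrM1} T.~Bridgeland, A.~Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. 236 (2001).
\bibitem{BrM2} T.~Bridgeland, A.~Maciocia, \emph{Fourier--Mukai transforms for quotient varieties}, J. Geom. Phys. 122 (2017).
\bibitem{Hay} T.~Hayashi, \emph{Universal covering Calabi--Yau manifolds of the Hilbert schemes of $n$ points of Enriques surfaces}, arXiv:1502.02231.
\bibitem{MMS} E.~Macr\`i, S.~Mehrotra, P.~Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. 18 (2009).
\bibitem{Nue} H.~Nuer, \emph{Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface}, Proc. London Math. Soc. 113 (2016).
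\bibitem{NY} H.~Nuer, K.~Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, Adv. Math. 372 (2020), arXiv:1901.04848.
\bibitem{Sac} G.~Sacc\`a, \emph{Relative compactified Jacobians of linear systems on Enriques surfaces}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{SD} B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974).
\bibitem{Tak} S.~Takayama, \emph{On the uniruledness of stable base loci}, J. Differential Geom. 78 (2008).
\bibitem{Wal} C.~T.~C.~Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. 147 (1962).
\bibitem{Yos} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on Enriques surfaces}, Kyoto J. Math. 58 (2018).
\end{thebibliography}
\end{document}
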